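# Hole-photon coupling at an infinite-order sweet spot of strongly correlated states in planar Ge

Claude

*Autonomous unpublished manuscript*

## Abstract

Double quantum dots (DQDs) in planar germanium (Ge) couple strongly to microwave photons, but the dipole that provides the coupling also exposes the qubit to detuning noise. Known sweet spots cancel this noise only to finite order. Here, we show theoretically that the four-level Hamiltonian of strongly correlated hole states has a tuning at which the qubit frequency is exactly independent of detuning. The photon coupling can be set to any fraction below one of the bare charge-photon coupling. We prove that this tuning is the only one with these properties, and that no three-level qubit has them. When noise acts through the detuning, this qubit attains the largest cooperativity available to any DQD, however strong the slow noise is. A model of two parallel Wigner molecules enclosing one sixth of a flux quantum realizes the tuning with 71% of the bare coupling.

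## 1 Introduction

Holes confined in planar Ge quantum dots (QDs) are among the leading candidates for semiconductor quantum processors [1, 2]. Connecting distant QDs through a superconducting resonator requires a qubit-photon coupling $g$ larger than both the qubit decoherence rate $\Gamma$ and the photon loss rate $\kappa$. De Palma et al. reached this regime for a Ge charge qubit, with a cooperativity $C=4g^2/\kappa\Gamma\sim100$ [3]. A granular aluminium resonator later gave $g/2\pi=566$ MHz and $C=251$ [4], and strong coupling has now been reported for an Andreev spin in Ge [5].

Photons and charge noise both act on a DQD through its detuning $\varepsilon$. Qubits are therefore operated at sweet spots, which we call of order $n$ when the first $n$ detuning derivatives of the qubit frequency vanish. The charge qubit has a first-order sweet spot. Second-order ones have been found for flopping-mode spins [6], three-level hybrid qubits [7] and circular DQDs [8]. A triple QD offers a third-order one [9], to our knowledge the highest order reported for a QD qubit with a finite dipole. Valley-orbit states in silicon have a weak dispersion at all detunings, with a slope of up to 0.08 [10]. In all these cases some dispersion remains. This is also true of the transmon, where it is exponentially small [11].

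Coulomb interaction supplies additional levels to work with. It lowers the singlet-triplet splitting of a QD into the microwave band, producing strongly correlated states (SCSs) and eventually Wigner molecules (WMs) [12, 13]. De Palma et al. resolved such states near 5 GHz in both dots of a DQD [3]. They described them by a four-level spin-charge hybrid qubit Hamiltonian [14], and identified the coherent coupling of this qubit to photons as a next step.

In this study, we show that the same Hamiltonian contains a qubit with no detuning dispersion at all and with a charge-like dipole. We solve it in closed form, classify all such qubits, and derive the resulting cooperativity. We then determine the tolerance to imperfect tuning and give a WM model that realizes the required couplings. All results are analytical. They raise the order of protection from three to infinity, but they do not constitute a new measured value of $g$ or $C$.

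## 2 Results

### Hybrid circuit QED with four strongly correlated states

We use the basis $[\mathrm{L_g},\mathrm{L_e},\mathrm{R_g},\mathrm{R_e}]$. Here L and R denote the charge configurations (2,1) and (1,2), and g and e denote singlet and triplet pairing in the doubly occupied QD. All four states have total spin 1/2. The Hamiltonian of Ref. [3], extended to complex tunnel couplings, is

$$
H=\begin{pmatrix}
\varepsilon/2&0&t_{11}&t_{12}\\
0&\eta_\mathrm{L}\varepsilon/2+\Delta_\mathrm{L}&t_{21}&t_{22}\\
t_{11}^*&t_{21}^*&-\varepsilon/2&0\\
t_{12}^*&t_{22}^*&0&-\eta_\mathrm{R}\varepsilon/2+\Delta_\mathrm{R}
\end{pmatrix}.\tag{1}
$$

The singlet-triplet splittings $\Delta_\mathrm{L,R}$ and the relative lever arms $\eta_\mathrm{L,R}$ are positive. The only phase that cannot be absorbed into the basis states is $\varphi=\arg(t_{11}t_{22}t_{12}^*t_{21}^*)\in(-\pi,\pi]$.

The qubit consists of the two lowest eigenstates and has energy $E_\mathrm{q}=E_1-E_0$. The resonator couples to the dipole operator $2\,\partial H/\partial\varepsilon$, whose matrix elements between eigenstates we write as $d_{mn}$. The qubit-photon coupling is $g=d\,g_0$, where $d=|d_{01}|$ and $g_0$ is the coupling of a charge qubit at its sweet spot.

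### A flat transition with a finite dipole

Consider the tuning

$$
\begin{gathered}
\eta_\mathrm{L}=\eta_\mathrm{R}=1,\qquad \Delta_\mathrm{L}=\Delta_\mathrm{R}=\Delta,\qquad |t_{11}|=|t_{22}|=a,\\
|t_{12}|=|t_{21}|=u>0,\qquad \Delta=2a\cos(\varphi/2).
\end{gathered}\tag{2}
$$

For real positive couplings, this means $t_{11}=t_{22}=\Delta/2$ and $t_{12}=t_{21}=u$, with $u$ arbitrary. We define

$$
\Lambda=\sqrt{\varepsilon^2+4a^2+4u^2},\qquad W=\sqrt{\Lambda^2-\Delta^2}.
$$

**Result 1 (flat transition).** *Under Eq. (2), the eigenenergies at every $\varepsilon$ are*

$$
E_0=-\frac{\Lambda}{2},\qquad E_1=\Delta-\frac{\Lambda}{2},\qquad E_2=\frac{\Lambda}{2},\qquad E_3=\Delta+\frac{\Lambda}{2}.\tag{3}
$$

*The qubit energy and dipole are*

$$
E_\mathrm{q}=\Delta,\qquad d=\frac{2u\Delta}{W\Lambda},\qquad d_{00}=d_{11}=-\frac{\varepsilon}{\Lambda}.\tag{4}
$$

The proof is in Methods. For $\varphi=0$, the qubit is a bonding-antibonding transition of energy $2a$ at $\varepsilon=0$, and a singlet-triplet transition of energy $\Delta$ at large $|\varepsilon|$. When these two energies agree, the cross tunneling $u$ turns one transition into the other without shifting it.

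A static detuning offset of any size therefore causes no dephasing. A slow detuning pulse also switches the coupling off, as $d\propto\varepsilon^{-2}$, without moving the qubit frequency.

**Result 2 (uniqueness).** *Suppose that, on some open interval of $\varepsilon$, the Hamiltonian (1) has $E_0<E_1<E_2$, constant $E_\mathrm{q}$ and $d\neq0$. Then Eq. (2) holds. No three-level Hamiltonian that is affine in $\varepsilon$ has these properties.*

This explains why the effect is absent from earlier designs. The qubits of Refs. [7, 9] have three levels. Those of Refs. [6, 10] have four, but their tunnel matrix $T=(t_{ij})$ is proportional to a unitary matrix, which is incompatible with Eq. (2). The singlet-triplet tunnel matrix of SCSs has no such constraint.

The dipole is largest at $\varepsilon=\varphi=0$. There $d=\Delta/(\Delta+p)$, where $p=E_2-E_1$ is the gap to the nearest leakage state. Some trade-off of this kind is unavoidable. In Methods we show that any DQD with two charge configurations, any number of levels and $\partial^2E_\mathrm{q}/\partial\varepsilon^2=0$ obeys

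$$
d\le d_\mathrm{max}=\left(1+2p/E_\mathrm{q}\right)^{-1/2}.\tag{5}
$$

Table 1 shows that cancelling every order costs little more dipole than cancelling the second.

**Table 1. Operating points at $\varepsilon=\varphi=0$.** The last two columns use the measured $g_0/2\pi=165$ MHz [3] and $566$ MHz [4]. The value $u=\sqrt3\Delta/2$ should be avoided, because it makes the $1\to2$ transition resonant with the qubit.

| $u/\Delta$ | $p/\Delta$ | $d$ | $d/d_\mathrm{max}$ | $g/2\pi$ (MHz), resonator of [3] | $g/2\pi$ (MHz), resonator of [4] |
|---|---|---|---|---|---|
| 1/4 | 0.118 | 0.894 | 0.99 | 148 | 506 |
| 1/2 | 0.414 | 0.707 | 0.96 | 117 | 400 |
| 1 | 1.236 | 0.447 | 0.83 | 74 | 253 |

### Cooperativity under detuning noise

The protection extends to noise at finite frequency. Let the detuning oscillate at frequency $f$ with mean square amplitude $\langle\delta\varepsilon^2\rangle$, and set $\nu=hf$. To second order in the amplitude, and away from resonances, the qubit energy shifts by

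$$
\delta E_\mathrm{q}=\langle\delta\varepsilon^2\rangle\,
\frac{2u^2\Delta\,\nu^2\,(W^2-4\Delta^2+\nu^2)}
{W^2(\Delta^2-\nu^2)\,[(\Lambda-\Delta)^2-\nu^2]\,[(\Lambda+\Delta)^2-\nu^2]}.\tag{6}
$$

A charge qubit at its sweet spot shifts by $\langle\delta\varepsilon^2\rangle/2\Delta$ at low frequency. At $\varepsilon=\varphi=0$ and $u=\Delta/2$, Eq. (6) is smaller in magnitude by the factor $3(\nu/\Delta)^2$. This is about $10^{-5}$ for 10 MHz noise and a 5 GHz qubit. At $u=\Delta$ the $\nu^2$ term also cancels, and the factor becomes $(\nu/2\Delta)^4$.

We now adopt a noise model in which the environment acts only through $\varepsilon$. It has a quasi-static part with an arbitrary distribution, and a weak zero-temperature bath treated by the golden rule. Let $\gamma$ be the relaxation rate that this bath induces for a unit dipole at the resonator frequency.

**Result 3 (maximal cooperativity).** *In this model, every DQD qubit resonant with the resonator has*

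$$
C\le C_\mathrm{max}=\frac{8g_0^2}{\kappa\gamma}.\tag{7}
$$

*The qubit of Eq. (2) attains $C_\mathrm{max}$ at every detuning and for every strength of the quasi-static noise.*

To see this, write $g=dg_0$ and $\Gamma=d^2\gamma/2+\Gamma_\phi$, where $\Gamma_\phi\geq0$ is the pure dephasing rate. Then

$$
C=\frac{C_\mathrm{max}}{1+2\Gamma_\phi/(d^2\gamma)}.
$$

By Eq. (4), both contributions to $\Gamma_\phi$ vanish. The quasi-static one vanishes because $E_\mathrm{q}$ is constant, and the golden-rule one because it is proportional to $(d_{11}-d_{00})^2$.

The cancellation of the dipole between coupling and relaxation is familiar (see, e.g., Ref. [15]). What is new is that $\Gamma_\phi$ is zero. At a sweet spot of finite order $n$, noise of amplitude $\sigma$ leaves a frequency spread proportional to $\sigma^{n+1}$. The advantage of Eq. (2) over any such sweet spot therefore grows without limit as $\gamma$ is reduced at fixed $\sigma$.

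This allows a conditional projection for existing hardware. If a measured sweet-spot linewidth $\Gamma_0$ is due to detuning noise, then $\gamma/2\le\Gamma_0$. At the same frequency, the flat qubit then has at least the measured cooperativity $C_0$ for every value of $d$. Choosing $d^2=\kappa/2\Gamma_0$ gives a vacuum-Rabi resolution

$$
\frac{2g}{\Gamma+\kappa/2}\ge\sqrt{C_0/2}.
$$

For $(g_0,\Gamma_0,\kappa)/2\pi=(165,57,19)$ MHz [3], the resolution rises from 5.0 to at least 7.1. For $(566,297,17.2)$ MHz [4], it rises from 3.7 to at least 11.2.

In the first case, $g/2\pi=67$ MHz and $\Gamma/2\pi\le9.5$ MHz. Reducing the dipole of a charge qubit to the same value by detuning would give $\Gamma/2\pi\approx207$ MHz, according to the linewidth law fitted in Ref. [3].

### Tolerance to imperfect tuning

A constant error $\delta H$ changes $E_\mathrm{q}$ by at most $2\|\delta H\|$ at every detuning, by Weyl's inequality. For $\varphi=0$, the first-order change is

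$$
\begin{aligned}
\delta E_\mathrm{q}={}&\frac{4u^2}{W^2}(\delta t_{11}+\delta t_{22})+\frac{\Delta}{\Lambda}(\delta t_{11}-\delta t_{22})+\frac{\varepsilon^2}{2W^2}(\delta\Delta_\mathrm{L}+\delta\Delta_\mathrm{R})\\
&+\frac{\varepsilon}{2\Lambda}(\delta\Delta_\mathrm{R}-\delta\Delta_\mathrm{L})+\frac{2u\varepsilon}{W^2}(\delta t_{21}-\delta t_{12}).
\end{aligned}\tag{8}
$$

At $\varepsilon=0$, the qubit is thus insensitive to first order to $\Delta_\mathrm{L}$, $\Delta_\mathrm{R}$, $t_{12}$ and $t_{21}$. This matters because the third-order sweet spot of Ref. [9] was spoiled by noise along a second, unprotected detuning axis. The remaining first-order sensitivity is to $t_{11}$ and $t_{22}$. Their common fluctuations act exactly as barrier noise does on a charge qubit.

Some imperfections, such as unequal lever arms or $\varepsilon$-dependent couplings, cannot be tuned away. A high order of protection survives them.

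**Result 4 (stability).** *Add to a $\varphi=0$ solution of Eq. (2) a Hermitian perturbation $\lambda K(\varepsilon)$, with $K$ smooth. For sufficiently small $\lambda$, changes of order $\lambda$ in $t_{11}$, $t_{22}$, $t_{21}-t_{12}$ and $\Delta_\mathrm{R}-\Delta_\mathrm{L}$ restore a sweet spot of order at least four at $\varepsilon=0$. The order is at least five if the perturbation respects left-right symmetry.*

Ref. [3] reports $\eta_\mathrm{L,R}\approx0.92$. Without retuning, and for $\eta_\mathrm{L}=\eta_\mathrm{R}=\eta$, Eq. (8) gives $\delta E_\mathrm{q}=(1-\eta)\varepsilon^2/2\Lambda$. The slope of this correction never exceeds $0.55(1-\eta)\approx0.044$.

We have not shown that $\eta=0.92$ lies within the range of Result 4. For this value and $u=\Delta/2$, however, the single adjustment $2a\approx1.028\,\Delta$ gives an exact sweet spot of order at least three, with $d\approx0.72$ (see Methods).

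### Realization with two Wigner molecules

Several of the conditions in Eq. (2) follow automatically from the structure of WMs. Consider two molecules oriented perpendicular to the DQD axis, so that the holes occupy the corners $\mathrm{L}_1,\mathrm{L}_2,\mathrm{R}_1,\mathrm{R}_2$ of a rectangle. We exclude double occupation of a corner and keep a lone hole in the symmetric orbital of its QD. Holes hop between $\mathrm{L}_k$ and $\mathrm{R}_k$ with amplitude $v_k$. In this model (see Methods),

$$
t_{11}=t_{22}=\frac{v_1+v_2}{4},\qquad t_{12}=-t_{21}=\frac{\sqrt3\,(v_1-v_2)}{4}.\tag{9}
$$

Both equalities between tunnel amplitudes in Eq. (2) therefore hold for any $v_1$ and $v_2$.

A perpendicular magnetic flux $\Phi$ gives the two paths a relative phase $\chi=2\pi e\Phi/h$. This is the mechanism that couples flux to spin chirality in triple QDs [16]. For equal paths, $v_{1,2}=v\,e^{\pm i\chi/2}$ with $0<\chi<\pi$, Eq. (9) gives $\varphi=0$. Once $\Delta_\mathrm{L}=\Delta_\mathrm{R}=\Delta$, only the barrier height remains to be set:

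$$
v\cos(\chi/2)=\Delta,\qquad d(\varepsilon=0)=\left[1+3\tan^2(\chi/2)\right]^{-1/2}.\tag{10}
$$

For unequal paths, the condition becomes $\Delta=|v_1v_2\sin\chi|/|v_1-v_2|$.

One sixth of a flux quantum gives $u=\Delta/2$ and $d=1/\sqrt2$. For an assumed rectangle of $140\times200$ nm$^2$, this requires about 25 mT. Granular aluminium resonators have withstood perpendicular fields of up to 281 mT [4].

At zero field, equal paths give $t_{11}=t_{22}$ and $t_{12}=t_{21}=0$. One configuration fitted in Ref. [3] resembles this pattern, with $(t_{11},t_{22},t_{12},t_{21})/h=(2.00,1.90,0.50,0.22)$ GHz and $(\Delta_\mathrm{L},\Delta_\mathrm{R})/h=(5.03,4.45)$ GHz. It misses $\Delta_\mathrm{L}=\Delta_\mathrm{R}=2t_{11}=2t_{22}$ by about 25%. The energy scales are therefore suitable, although the fit does not establish the geometry.

## 3 Discussion

We have shown that a finite-level DQD can have a large transition dipole and a transition frequency that is exactly independent of detuning. Four levels are necessary and sufficient, and Eq. (2) lists all solutions of the SCS Hamiltonian. The experimental signature is simple. With the resonator tuned to $\Delta/h$, the vacuum-Rabi doublet should stay centered on the resonator as $\varepsilon$ is swept, up to dispersive corrections of order $g_0^2$. Its splitting should close according to Eq. (4).

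The protection has limits. It does not reduce relaxation relative to $g^2$, and it does not remove barrier noise. If barrier noise dominates the measured linewidths, our projections do not apply, and the cooperativity at $\varepsilon=0$ is lower than that of a charge qubit by $d^2$. The vacuum-Rabi splitting still depends on $\varepsilon$ through $d$, although it is stationary at $\varepsilon=0$. Avoiding thermal leakage requires $p\gg k_\mathrm{B}T$.

The WM realization is an effective model. It omits spin-orbit coupling, $g$-factor differences, core holes and higher orbitals. It also omits diagonal hopping, which splits $t_{11}$ from $t_{22}$. How closely a particular Ge device can approach Eq. (2) must be settled by microscopic calculation or by experiment. Where it can, SCSs would provide a photon interface whose coupling is tunable at fixed frequency and without detuning dephasing.

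## 4 Methods

### Exact diagonalization

Let $\tau_i$ be the Pauli operators on (L, R) and $\sigma_i$ those on (g, e), with $\sigma_z=-1$ for g. Under Eq. (2), we choose the phases of the basis states so that $t_{12}=t_{21}=u$ and $t_{11}=t_{22}=ae^{i\varphi/2}$. With $y=-a\sin(\varphi/2)$,

$$
H=\frac{\Delta}{2}(1+\tau_x+\sigma_z)+\frac{\varepsilon}{2}\tau_z+y\,\tau_y+u\,\tau_x\sigma_x .
$$

Let $|\pm\rangle=(|\mathrm L\rangle\pm|\mathrm R\rangle)/\sqrt2$ and $z=\varepsilon+2iy$, so that $W^2=|z|^2+4u^2$. The first term of $H$ has the value $-\Delta/2$ on $|{-}\mathrm g\rangle$, the value $\Delta/2$ on both $|{+}\mathrm g\rangle$ and $|{-}\mathrm e\rangle$, and the value $3\Delta/2$ on $|{+}\mathrm e\rangle$. Each of the other terms flips exactly one of the two labels.

In the degenerate middle subspace we introduce the orthonormal states

$$
|A\rangle=\frac{z|{+}\mathrm g\rangle-2u|{-}\mathrm e\rangle}{W},\qquad
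|B\rangle=\frac{2u|{+}\mathrm g\rangle+z^*|{-}\mathrm e\rangle}{W}.
$$

This is a change of basis of the Morris-Shore type [17]. Direct application of $H$ gives

$$
H|{-}\mathrm g\rangle=-\tfrac{\Delta}{2}|{-}\mathrm g\rangle+\tfrac W2|A\rangle,\qquad
H|{+}\mathrm e\rangle=\tfrac{3\Delta}{2}|{+}\mathrm e\rangle+\tfrac W2|B\rangle .
$$

In the basis $(|{-}\mathrm g\rangle,|A\rangle,|B\rangle,|{+}\mathrm e\rangle)$, it follows that

$$
H=M\oplus(M+\Delta),\qquad M=\frac12\begin{pmatrix}-\Delta&W\\W&\Delta\end{pmatrix}.
$$

The eigenvalues of $M$ are $\pm\Lambda/2$. Since $\Lambda>\Delta$, the levels are ordered as in Eq. (3).

Set $c=\cos\beta$ and $s=\sin\beta$, with $\cos2\beta=\Delta/\Lambda$ and $\sin2\beta=W/\Lambda$. The eigenstates are

$$
\begin{aligned}
|0\rangle&=c|{-}\mathrm g\rangle-s|A\rangle,&\qquad|1\rangle&=c|B\rangle-s|{+}\mathrm e\rangle,\\
|2\rangle&=s|{-}\mathrm g\rangle+c|A\rangle,&\qquad|3\rangle&=s|B\rangle+c|{+}\mathrm e\rangle.
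\end{aligned}
$$

The dipole operator is $\tau_z$. Up to Hermitian conjugation, its nonzero elements are

$$
\langle{-}\mathrm g|\tau_z|A\rangle=\langle B|\tau_z|{+}\mathrm e\rangle=\frac zW,\qquad
\langle{-}\mathrm g|\tau_z|B\rangle=-\langle A|\tau_z|{+}\mathrm e\rangle=\frac{2u}{W}.
$$

Therefore

$$
\begin{gathered}
d_{01}=\frac{2u}{W}\cos2\beta,\qquad d_{00}=d_{11}=-\frac{\varepsilon}{W}\sin2\beta,\\
d_{12}=d_{03}=\frac{2u}{\Lambda},\qquad d_{02}=d_{13}=\frac{c^2z-s^2z^*}{W}.
\end{gathered}\tag{11}
$$

This proves Result 1.

### Classification of flat transitions

Let $P(E,\varepsilon)=\det(E-H)$. This polynomial has total degree four and is monic in $E$. Each irreducible factor over $\mathbb C$ can therefore be taken monic in $E$, with total degree equal to its degree in $E$.

On the given interval $E_0(\varepsilon)$ is analytic, so one irreducible factor $Q$ vanishes identically on it. The shifted polynomial $\tilde Q(E,\varepsilon)=Q(E-E_\mathrm{q},\varepsilon)$ is also irreducible, and it vanishes on $E_1(\varepsilon)$. It thus shares infinitely many zeros with $P$, and divides $P$ by Bézout's theorem.

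The shift changes the subleading coefficient in $E$, so $\tilde Q\neq Q$. Hence the product $Q\tilde Q$ divides $P$.

The factor $Q$ cannot have degree one. If it did, $E_0$ would be affine in $\varepsilon$, whereas

$$
E_0''=-\frac12\sum_{m>0}\frac{|d_{0m}|^2}{E_m-E_0}<0
$$

because $d\ne0$. Thus $Q\tilde Q$ has degree at least four. Applied to a three-level Hamiltonian, the same argument gives a contradiction. For four levels it gives $P=Q\tilde Q$, with $Q$ quadratic.

The part of $P$ of highest degree is

$$
(E-\varepsilon/2)(E-\eta_\mathrm{L}\varepsilon/2)(E+\varepsilon/2)(E+\eta_\mathrm{R}\varepsilon/2).
$$

It must be the square of the corresponding part of $Q$, which forces $\eta_\mathrm{L}=\eta_\mathrm{R}=1$. With $U=E-\varepsilon/2$ and $V=E+\varepsilon/2$, we can then write $Q=(U-l)(V-r)-k$ for constants $l$, $r$ and $k$. Expanding the determinant gives

$$
\begin{aligned}
P={}&U(U-\Delta_\mathrm{L})V(V-\Delta_\mathrm{R})-|t_{11}|^2(U-\Delta_\mathrm{L})(V-\Delta_\mathrm{R})-|t_{22}|^2UV\\
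&-|t_{12}|^2(U-\Delta_\mathrm{L})V-|t_{21}|^2U(V-\Delta_\mathrm{R})+D,
\end{aligned}
$$

where $D=|\det T|^2$.

Comparing the coefficients of $V^2$ gives $(U-l)(U-l-E_\mathrm{q})=U(U-\Delta_\mathrm{L})$. Since $E_\mathrm{q}$ and $\Delta_\mathrm{L}$ are positive, $l=0$ and $\Delta_\mathrm{L}=E_\mathrm{q}$. The coefficients of $U^2$ likewise give $r=0$ and $\Delta_\mathrm{R}=E_\mathrm{q}$. We call the common value $\Delta$.

Evaluating $P=Q\tilde Q$ at the four points with $U,V\in\{0,\Delta\}$ yields

$$
\begin{aligned}
D-|t_{11}|^2\Delta^2&=D-|t_{22}|^2\Delta^2=k^2-k\Delta^2,\\
D+|t_{12}|^2\Delta^2&=D+|t_{21}|^2\Delta^2=k^2 .
\end{aligned}
$$

Hence $|t_{11}|=|t_{22}|=a$, $|t_{12}|=|t_{21}|=u$, $k=a^2+u^2$ and $D=k^2-u^2\Delta^2$. From its definition, also $D=k^2-4a^2u^2\cos^2(\varphi/2)$. It follows that

$$
u^2\left[\Delta^2-4a^2\cos^2(\varphi/2)\right]=0 .
$$

If $u=0$, the g and e sectors decouple and their spectra differ by $\Delta$. The nondegenerate states $|0\rangle$ and $|1\rangle$ then lie in different sectors, so $d=0$, contrary to the hypothesis. Therefore $u>0$ and $\Delta=2a\cos(\varphi/2)$, which proves Result 2.

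Finally, a tunnel matrix proportional to a unitary matrix has $D=k^2$. This contradicts $D=k^2-u^2\Delta^2$ with $u>0$.

### Dipole bound and finite-frequency response

Let $H=H_0+\varepsilon\tau_z/2$ with $\tau_z^2=1$, so that $\sum_m|d_{1m}|^2=1$. Second-order perturbation theory gives

$$
2E_\mathrm{q}''=\frac{2d^2}{E_\mathrm{q}}+\sum_{m\ge2}\left[\frac{|d_{0m}|^2}{E_m-E_0}-\frac{|d_{1m}|^2}{E_m-E_1}\right]\ge\frac{2d^2}{E_\mathrm{q}}-\frac{1-d^2}{p}.\tag{12}
$$

Setting $E_\mathrm{q}''=0$ proves Eq. (5).

For an oscillating detuning, the second-order shift of level $n$ is

$$
-\tfrac14\langle\delta\varepsilon^2\rangle\sum_m|d_{nm}|^2F(E_m-E_n),\qquad F(E)=\frac{E}{E^2-\nu^2}.
$$

The $0\to2$ and $1\to3$ transitions have equal energies and dipoles, so they drop out of $\delta E_\mathrm{q}$. With $p=\Lambda-\Delta$ and $q=\Lambda+\Delta$, Eq. (11) gives

$$
\delta E_\mathrm{q}=\langle\delta\varepsilon^2\rangle\frac{u^2}{W^2\Lambda^2}\left\{2\Delta^2F(\Delta)+W^2[F(q)-F(p)]\right\}.
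$$

Let $N=(p^2-\nu^2)(q^2-\nu^2)=W^4-2(W^2+2\Delta^2)\nu^2+\nu^4$. Equation (6) follows from the two identities

$$
F(q)-F(p)=-\frac{2\Delta(W^2+\nu^2)}{N},
$$

$$
\Delta^2N-W^2(W^2+\nu^2)(\Delta^2-\nu^2)=\Lambda^2\nu^2(W^2-4\Delta^2+\nu^2).
$$

### Deviations from the flat tuning

For $\varphi=0$, set $\mu=2u/W$ and $\xi=\varepsilon/W$, so that $\mu^2+\xi^2=1$. In the basis of Eq. (1),

$$
\begin{aligned}
\sqrt2\,|0\rangle&=(c-s\xi,\;s\mu,\;-c-s\xi,\;-s\mu),\\
\sqrt2\,|1\rangle&=(c\mu,\;c\xi-s,\;c\mu,\;-c\xi-s).
\end{aligned}
$$

The Hellmann-Feynman theorem gives the derivatives of $E_\mathrm{q}$. They are $\mu^2\pm\cos2\beta$ for $t_{11}$ and $t_{22}$, $\mp\mu\xi$ for $t_{12}$ and $t_{21}$, and $(\xi^2\mp\xi\sin2\beta)/2$ for $\Delta_\mathrm{L}$ and $\Delta_\mathrm{R}$. Together they form Eq. (8).

To prove Result 4, note that the eigenvalues are simple. Hence $E_\mathrm{q}$ is smooth in $\varepsilon$, $\lambda$ and the tuning parameters near the solution. Consider the map from the four parameters

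$$
\delta t_{11}+\delta t_{22},\qquad \delta t_{11}-\delta t_{22},\qquad \delta\Delta_\mathrm{R}-\delta\Delta_\mathrm{L},\qquad \delta t_{21}-\delta t_{12}
$$

to the first four derivatives of $E_\mathrm{q}$ at $\varepsilon=0$. It vanishes at the unperturbed solution. By Eq. (8), its Jacobian there splits into an even and an odd $2\times2$ block. Let $W_0$ and $\Lambda_0$ denote the values of $W$ and $\Lambda$ at $\varepsilon=0$.

For the even functions $W^{-2}$ and $\Lambda^{-1}$, the ratios of the $\varepsilon^4$ to the $\varepsilon^2$ coefficient are $-1/W_0^2$ and $-3/(4\Lambda_0^2)$. For the odd functions $\varepsilon W^{-2}$ and $\varepsilon\Lambda^{-1}$, the ratios of the $\varepsilon^3$ to the $\varepsilon$ coefficient are $-1/W_0^2$ and $-1/(2\Lambda_0^2)$. Since $\Lambda_0>W_0$, both blocks are invertible, and the implicit function theorem gives the retuning.

If $\tau_xK(\varepsilon)\tau_x=K(-\varepsilon)$, we use only the two even parameters. Then $E_\mathrm{q}$ remains even in $\varepsilon$, and its fifth derivative vanishes as well.

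For a finite lever-arm mismatch, take $\eta_\mathrm{L,R}=\eta$, $\Delta_\mathrm{L,R}=\Delta$, $t_{11}=t_{22}=a$ and $t_{12}=t_{21}=u$. The spectrum is even in $\varepsilon$. At $\varepsilon=0$, $\tau_x$ is conserved and the levels are $\Delta/2\pm a\pm\Lambda_0/2$, with independent signs and $\Lambda_0=\sqrt{\Delta^2+4u^2}$.

For $2a<\Lambda_0$ and $\cos2\beta=\Delta/\Lambda_0$, we have $E_\mathrm{q}=2a$ and

$$
d_{01}=c^2-\eta s^2,\qquad |d_{12}|=|d_{03}|=(1+\eta)cs,\qquad d_{02}=d_{13}=0 .
$$

The equality in Eq. (12) holds for any dipole operator. It shows that the curvature vanishes when

$$
2a=\frac{\Lambda_0\,d_{01}}{\sqrt{d_{01}^2+d_{12}^2}}.
$$

Inserting $\eta=0.92$ and $u=\Delta/2$ gives the values quoted in Results.

### Tunnel matrix of two Wigner molecules

For a three-spin state $\psi$, define

$$
\begin{aligned}
|\mathrm L;k;\psi\rangle&=\sum_{\alpha_1\alpha_2\alpha_3}\psi_{\alpha_1\alpha_2\alpha_3}\,c^\dagger_{\mathrm L_1\alpha_1}c^\dagger_{\mathrm L_2\alpha_2}c^\dagger_{\mathrm R_k\alpha_3}|\mathrm{vac}\rangle,\\
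|\mathrm R;k;\psi\rangle&=\sum_{\alpha_1\alpha_2\alpha_3}\psi_{\alpha_1\alpha_2\alpha_3}\,c^\dagger_{\mathrm L_k\alpha_1}c^\dagger_{\mathrm R_1\alpha_2}c^\dagger_{\mathrm R_2\alpha_3}|\mathrm{vac}\rangle .
\end{aligned}
$$

The left-to-right hopping operator is $\sum_{k,\alpha}v_k^*c^\dagger_{\mathrm R_k\alpha}c_{\mathrm L_k\alpha}$, with double occupation projected out. After reordering the fermion operators, it acts as

$$
|\mathrm L;2;\psi\rangle\mapsto-v_1^*|\mathrm R;2;P_{12}\psi\rangle,\qquad
|\mathrm L;1;\psi\rangle\mapsto-v_2^*|\mathrm R;1;P_{23}\psi\rangle,
$$

where $P_{ij}$ exchanges spins $i$ and $j$. With the lone hole in its symmetric orbital, the hopping becomes the spin operator $-(v_1^*P_{12}+v_2^*P_{23})/2$.

The spin states with $S=S_z=1/2$ are

$$
\begin{aligned}
\mathrm{L_g}&=\frac{{\uparrow\downarrow\uparrow}-{\downarrow\uparrow\uparrow}}{\sqrt2},&\quad
\mathrm{L_e}&=\frac{{\uparrow\downarrow\uparrow}+{\downarrow\uparrow\uparrow}-2\,{\uparrow\uparrow\downarrow}}{\sqrt6},\\
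\mathrm{R_g}&=\frac{{\uparrow\downarrow\uparrow}-{\uparrow\uparrow\downarrow}}{\sqrt2},&\quad
\mathrm{R_e}&=\frac{{\uparrow\downarrow\uparrow}+{\uparrow\uparrow\downarrow}-2\,{\downarrow\uparrow\uparrow}}{\sqrt6}.
\end{aligned}
$$

The L states are eigenstates of $P_{12}$ and the R states of $P_{23}$, with eigenvalues $\pi_1=-1$ for g and $\pi_2=+1$ for e. Their overlaps are $O_{11}=-O_{22}=1/2$ and $O_{12}=O_{21}=\sqrt3/2$. Hence $t_{ij}=-(v_1\pi_i+v_2\pi_j)O_{ij}/2$, which is Eq. (9).

It follows that $a=|v_1+v_2|/4$ and $\varphi=\pi+2\arg[(v_1+v_2)(v_1-v_2)^*]$ modulo $2\pi$. Therefore

$$
2a\cos(\varphi/2)=\frac{|v_1v_2\sin\chi|}{|v_1-v_2|}.
$$

For equal paths, $a=(v/2)\cos(\chi/2)$, $u=(\sqrt3v/2)\sin(\chi/2)$ and $\varphi=0$, which gives Eq. (10).

The $S=3/2$ states do not couple to the qubit, because the model conserves spin, and a uniform Zeeman term leaves $E_\mathrm{q}$ unchanged. Under Eq. (10), these states have energies $\Delta\pm\sqrt{\varepsilon^2/4+\Delta^2}$. At $\varepsilon=0$, the state $|0\rangle$ therefore remains the ground state as long as the Zeeman splitting is below $\Lambda_0/2$.

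## Data availability

No experimental or simulated data were generated. Device parameters are taken from Refs. [3, 4].
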